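\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\spd}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ov}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[Geodesics in Wald Space]{Hardness and Approximation of Geodesics in the Wald Space for Phylogenetic Trees}
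\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Statistical analysis of evolutionary trees requires a space of trees in which distances and means can be computed. Wald space measures the distance between trees by the Fisher information of a Gaussian model of evolution. It is known to be a geodesic space, but the methods proposed for finding its geodesics come without guarantees. We prove that, for some constant $c>1$, it is NP-hard to approximate the wald distance within the factor $c$, and NP-hard to find a $c$-approximate Fr\'echet mean of two trees. This holds for fully resolved trees with only four fixed edge lengths. The Gaussian model is not the cause: both problems are also NP-hard in the information geometry of every irreducible reversible substitution model on a finite alphabet. In the positive direction, we construct in polynomial time a path between any two trees on $N$ taxa whose length is within a factor $O(N^7)$ of their distance in the ambient manifold of positive definite matrices. Hence the embedding of wald space is globally bi-Lipschitz, without any restriction on edge lengths. Its distortion is at least $\frac13\sqrt{N-2}$.
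\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Phylogenetic inference typically produces many candidate trees for one set of species. Averaging them, or describing their variation, requires a geometry on the set of all trees. The best known one is the BHV space of \citet{BHV}. Its practical use rests on the algorithm of \citet{OP}, which computes geodesics in polynomial time although the number of tree topologies grows superexponentially.

The BHV metric takes no account of how well data can distinguish two trees. For this reason \citet{Garba} proposed to identify a tree with the distribution of characters that it generates, and to measure the length of a path of trees by Fisher information. The underlying set contains forests as well as trees and is closely related to the edge-product space of \citet{MS}. Two models were considered: the two-state symmetric substitution model and, to ease computation, a Gaussian model with the same correlations. The latter gives \emph{wald space}, a subset of the positive definite matrices with the length metric induced by the affine invariant geometry. \citet{Lueg22} determined its topology and stratification and proved that any two of its points are joined by a shortest path.

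This leaves the question whether shortest paths can be found. Several numerical schemes project ambient geodesics into wald space and then straighten them \citep{Garba,Lueg21,Lueg22}. As \citet[Section 5.1]{Lueg22} point out, the resulting path is not known to be close to a shortest one. To our knowledge, neither a lower bound on the complexity of the problem nor an algorithm with an approximation guarantee has been available. By comparison, Fisher--Rao distances in the family of all normal distributions can be approximated to any prescribed relative accuracy \citep{Nielsen}.

\subsection{Contribution of this paper}

We show that wald space admits no analogue of the Owen--Provan algorithm, and not even a polynomial time approximation scheme, unless $\mathrm P=\mathrm{NP}$. We also give an algorithm with a guarantee. There are three main results.
\begin{enumerate}
\item Distances and Fr\'echet means of two trees in wald space are NP-hard to approximate within a constant factor, even for fully resolved trees with edge lengths from a fixed finite set (Theorem~\ref{thm:hard}).
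\item Both problems are NP-hard, with the same factor, in the information geometry of every irreducible reversible substitution model (Theorem~\ref{thm:models}). This covers the two-state geometry of \citet{Garba} and the Jukes--Cantor, Kimura and general time reversible models for DNA.
\item The intrinsic and ambient metrics satisfy $d_\spd\le d_\W\le CN^7d_\spd$ on all of wald space. Between two trees, a path obeying this bound can be computed in polynomial time (Theorem~\ref{thm:fold}). A factor of order $\sqrt N$ is necessary in this comparison (Proposition~\ref{prop:lower}).
\end{enumerate}

Paths through forests can perform tree bisection and reconnection moves \citep{Garba}, and minimizing the number of such moves is NP-hard \citep{AS}. This does not settle the problem for wald space, where many moves can take place at once, partially, and at varying cost. Our reduction instead starts from the gap version of three-dimensional matching \citep{Petrank} and bounds the energy of an arbitrary path from below. The algorithm combines two known ideas: the relation between a latent tree and a minimum spanning tree of its observed vertices \citep{Choi}, and the folds of \citet{Stallings}, as used for paths in Outer space \citep{FM}. The closest quantitative result that we know is due to \citet{Kandiros}. For the two-state model they bound total variation distance by a polynomial multiple of the largest difference of correlations. That compares two extrinsic distances, whereas our bound concerns the intrinsic one and remains valid as correlation matrices become singular.

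The paper is organized as follows. Section~\ref{scn:matrices} collects facts about correlation matrices of forests. Section~\ref{scn:hard} contains the reduction and both hardness theorems. Section~\ref{scn:fold} introduces the folding algorithm, bounds the distortion of wald space and derives a uniform rate of estimation. Section~\ref{scn:discussion} discusses open problems.

\subsection{Notation}

\begin{enumerate}
\item $L=\{1,\dots,N\}$, $N\ge2$, is the set of labels. A \emph{wald} (plural \emph{w\"alder}) is a forest with edge lengths $\ell\in(0,\infty)$ whose vertex set contains $L$ and whose other vertices have degree at least three. It is a \emph{tree} if it is connected. A tree is \emph{fully resolved} if labels have degree one and all other vertices degree three. The set of w\"alder, up to isomorphism, is $\W$.
\item The \emph{correlation} of an edge is $\exp(-\ell)$. For a wald $F$, the path length between $u$ and $v$ is $d_{uv}\in[0,\infty]$, and $\phi(F)=\rho=(\exp(-d_{uv}))_{u,v\in L}$.
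\item $\|\cdot\|$ is the Frobenius norm, $\|\cdot\|_\op$ the operator norm, and $\one_S$ the indicator vector of $S\subseteq L$.
\item $\spd$ is the manifold of positive definite $N\times N$ matrices, in which a path has speed $\|P^{-1/2}\dot PP^{-1/2}\|$. Its distance $d_\spd(P,P')=\|\log(P^{-1/2}P'P^{-1/2})\|$ is invariant under congruence. The \emph{energy} of a path on $[0,1]$ is the integral of its squared speed, and is at least its squared length.
\item From \citet{Garba} and \citet{Lueg22} we use the following. The map $\phi$ is injective with closed image in $\spd$. The induced length metric $d_\W$ is geodesic and generates the same topology as $d_\spd$. Trees are dense in $\W$.
\item In hardness statements, w\"alder are encoded by rational edge correlations. A task is \emph{NP-hard} if a polynomial time algorithm for it implies $\mathrm P=\mathrm{NP}$.
\end{enumerate}

\section{Correlation Matrices of W\"alder}\label{scn:matrices}

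\subsection{Inverse and Logarithm}

Root a tree at the label $1$, and let $\bar\rho=(\exp(-d_{xy}))$ be indexed by all of its vertices. This is the covariance matrix of the Gaussian process with $X_1$ standard normal and $X_y=\theta X_x+\sqrt{1-\theta^2}\,Z_y$ along each edge $x\to y$ of correlation $\theta=\theta_{xy}$, where the $Z_y$ are independent standard normal variables. Hence
\begin{equation}\label{eq:precision}
w^T\bar\rho^{-1}w=w_1^2+\sum_{x\to y}\frac{(w_y-\theta_{xy}w_x)^2}{1-\theta_{xy}^2}.
\end{equation}
The matrix $\rho^{-1}$ is a Schur complement of $\bar\rho^{-1}$. Its quadratic form is obtained by minimizing \eqref{eq:precision} over the unlabelled coordinates.

\begin{lemma}\label{lem:cut}
Consider a tree, $\emptyset\ne S\subseteq L$ and $0<\eta\le1$, such that $1-\rho_{uv}\ge\eta$ for all $u\in S$, $v\in L\setminus S$. Then $\one_S^T\rho^{-1}\one_S\le 8N/\eta$.
\end{lemma}

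\begin{proof}
The function $\sigma(x,y)=1-\exp(-d_{xy})$ is a metric on the vertices, and $w_x=(1-\sigma(x,S)/\eta)_+$ extends $\one_S$. On an edge with $\lambda=1-\theta_{xy}$ we have $|w_y-w_x|\le\min\{1,\lambda/\eta\}\le\sqrt{\lambda/\eta}$. Thus $|w_y-\theta_{xy}w_x|\le2\sqrt{\lambda/\eta}$. As $1-\theta_{xy}^2\ge\lambda$, each of the at most $2N-3$ edges contributes at most $4/\eta$ to \eqref{eq:precision}.
\end{proof}

\begin{lemma}\label{lem:log}
For a wald, let $Y=\log\rho$ be the matrix logarithm and let $u\ne v$. Then
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|\rho_{uv}-Y_{uv}|\le\sqrt{Y_{uu}Y_{vv}}$;
\item $\rho_{uv}\ge Y_{uv}\exp(\min\{Y_{uu},Y_{vv}\})\ge0$;
\item along a Lipschitz path of w\"alder, $\|\dot Y\|$ is almost everywhere at most the speed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix $\rho-I-Y$ is positive semidefinite with diagonal entries $-Y_{uu}$.

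(ii) By \eqref{eq:precision}, applied to each component, $\bar\rho^{-1}$ has nonpositive off-diagonal entries. Eliminating one coordinate by a Schur complement preserves this property, so $\rho^{-1}$ has it too. For large $s$, the matrix $P=I-\rho^{-1}/s$ therefore has nonnegative entries and spectrum in $(0,1)$. So $Z=Y+(\log s)I=\sum_{k\ge1}P^k/k$ has nonnegative entries, and
\[(Z^k)_{uv}\ge kZ_{uv}\min\{Z_{uu},Z_{vv}\}^{k-1}.\]
Summing the series for $\rho=s^{-1}\exp Z$ gives the claim.

(iii) This is the exponential metric increasing property \citep[Chapter 6]{Bhatia}. In an eigenbasis of $\rho$, the entries of $\dot Y$ are those of $\dot\rho$ divided by logarithmic means of eigenvalues, and these dominate the geometric means.
\end{proof}

\subsection{Excluding Cycles}

The next lemma detects a cycle of any length from four consecutive labels.

\begin{lemma}\label{lem:cycle}
Let $v_i$, $i\in\mathbb Z/k\mathbb Z$, be $k\ge4$ distinct labels of a wald. Then for some $i$,
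\[\rho_{v_{i-1}v_{i+1}}\,\rho_{v_iv_{i+2}}\ \ge\ \rho_{v_{i-1}v_i}\,\rho_{v_{i+1}v_{i+2}}.\]
\end{lemma}

\begin{proof}
Suppose not. Then consecutive labels have positive correlation, so all lie in one component. Let $m_i$ be the median of $v_{i-1},v_i,v_{i+1}$. Its distance from $v_i$ is $g_i=\frac12(d_{v_{i-1}v_i}+d_{v_iv_{i+1}}-d_{v_{i-1}v_{i+1}})$. Our assumption reads $g_i+g_{i+1}<d_{v_iv_{i+1}}$. Thus $m_i$ strictly precedes $m_{i+1}$ on the segment $[v_i,v_{i+1}]$. The segments $[m_{i-1},m_i]\subseteq[v_{i-1},m_i]$ and $[m_i,m_{i+1}]\subseteq[m_i,v_{i+1}]$ meet only in $m_i$. Together they form a nonconstant closed path without backtracking, which is impossible in a tree.
\end{proof}

\section{Hardness of Distances and Means}\label{scn:hard}

\subsection{From Triples to Forests}

The Fr\'echet function of two trees $T,T'$ is
\[\cF(G)=\tfrac12\big(d_\W(G,T)^2+d_\W(G,T')^2\big).\]
Its infimum is $d_\W(T,T')^2/4$, attained exactly at the midpoints of geodesics.

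\begin{theorem}\label{thm:hard}
There are a constant $c>1$ and a set of four rational numbers such that each of the following tasks is NP-hard for fully resolved trees $T,T'$ with all edge correlations in that set:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item find a number $D$ with $d_\W(T,T')\le D\le c\,d_\W(T,T')$;
\item find a wald $G$ with $\cF(G)\le c\inf\cF$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{scn:resolve}. An \emph{instance} is a family $\cT$ of $m$ three-element subsets of a set $U$ of size $3q$, such that each element lies in one, two or three of them. Thus $q\le m\le3q$. A \emph{packing} is a pairwise disjoint subfamily, and a \emph{cover} is a packing of size $q$. We use the following form of the hardness of bounded three-dimensional matching.

\begin{theorem}[\citealp{Petrank}]\label{thm:petrank}
There is $\delta>0$ such that it is NP-hard to distinguish instances that have a cover from instances in which every packing has fewer than $(1-\delta)q$ members.
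\end{theorem}

We call these instances \emph{positive} and \emph{negative}, respectively.

\begin{definition}
The graph $\gG$ of an instance has vertices $x_{S,j},y_{S,j},z_{S,j}$ for every $S\in\cT$ and each of the seven indices $j\in\{0\}\cup(S\times\{+,-\})$. These $N=21m$ vertices are the labels. There are three kinds of edges.
\begin{description}
\item[Rigid] all $x_{S,j}y_{S,j}$ and $y_{S,j}z_{S,j}$, and a path through the $m$ vertices $z_{S,0}$.
\item[Old] for each $S$, the $21$ edges of the clique $A_S$ on the seven vertices $x_{S,j}$.
\item[New] for each $j\in U\times\{+,-\}$, a path through the at most three vertices $z_{S,j}$.
\end{description}
Old and new edges are called \emph{light}. The adjacency matrix of the rigid edges is $H$.
\end{definition}

The following properties are read off from the definition.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Degrees are at most $7$. There are $N-1-6m$ rigid edges, $21m$ old edges and $r:=6(m-q)$ new edges.
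\item\label{G2} No rigid edge lies in a triangle. Every rigid edge has an endpoint that meets no light edge. No old edge meets a new edge.
\end{enumerate}

Let $\beta>0$ be small, with $\beta^{1/4}$ rational. Until the end of Section~\ref{scn:resolve}, constants in $O(\cdot)$ are absolute. The symbol $o(1)$ denotes a quantity that tends to zero with $\beta$, uniformly in the instance and in all other data, and $o(m)=o(1)m$.

For $a\in[0,1]^\cT$ and $b\in[0,4]$, give rigid edges correlation $\beta$ and new edges correlation $b\beta^2$. Replace each $A_S$ by a star with an unlabelled centre and seven edges of correlation $\beta\sqrt{a_S}$. Omit edges and stars of correlation zero. If the result is a forest, denote it by $F(a,b)$. In particular we have the w\"alder
\[F:=F(\one,0),\qquad F':=F(0,4).\]

\begin{remark}
A path from $F$ to $F'$ has to remove the old edges and insert the new ones. It saves energy by doing both slowly, but it may never close a cycle. For a given loss of connectivity, the fewest old edges are sacrificed by removing whole cliques. A short path therefore removes most cliques early and keeps the others intact. Two intact cliques whose triples intersect would close a cycle with the new edges, so the intact cliques form a packing. Since a path may also use edges that are not in $\gG$, the main work is to make this argument robust.
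\end{remark}

\subsection{From a Cover to a Path}

Let $W$ be the symmetric matrix with entries $\beta$ on rigid edges, $a_S\beta^2$ on $A_S$, $b\beta^2$ on new edges and zero elsewhere. Then $\phi(F(a,b))=I+W+R$, where each nonzero entry of $R$ is the product of the entries of $W$ along a path of $k\ge2$ edges in $\gG$. At most $7^k$ such paths start at a given label. Bounding operator norms by row sums gives
\begin{equation}\label{eq:R}
\|W\|_\op=O(\beta),\qquad \|R\|_\op=O(\beta^2),\qquad \|\dot R\|_\op=O(\beta)\max_{u,v}|\dot W_{uv}|,
\end{equation}
where the last estimate applies when $a$ and $b$ vary. Consequently
\[Y=\log\phi(F(a,b))=W+R-\tfrac12\beta^2H^2+O(\beta^3).\]
By \ref{G2}, the ends of a light edge $e$ are not joined by two rigid edges, so $(H^2)_e=0$ and $R_e=O(\beta^3)$. Therefore
\begin{equation}\label{eq:ends}
Y_{uv}=\beta H_{uv}+O(\beta^2)\ \text{ for all }u,v,\qquad Y_e=W_e+O(\beta^3)\ \text{ for light }e.
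\end{equation}
Put
\[\tau=\frac{\sqrt7}{\sqrt7+\sqrt{32}}<\frac13,\qquad E_*=21q+\frac{7r}{2\tau}+\frac{16r}{1-\tau},\]
and note that $7m\le E_*=O(m)$.

\begin{lemma}\label{lem:yes}
For a positive instance, $d_\W(F,F')^2\le2\beta^4(E_*+o(m))$.
\end{lemma}

\begin{proof}
Fix a cover. Let $a_S(t)=1-t$ for its members and $a_S(t)=(1-t/\tau)_+$ for all other triples, and let $b(t)=4(t-\tau)_+/(1-\tau)$. For $t\le\tau$ the resulting graph is a subgraph of the tree $F$. For $t\ge\tau$ it is a forest as well. Indeed, $F'$ has one component for each index $j$, and each component with $j\ne0$ meets exactly one star of the cover, in a single vertex.

Since $21(m-q)=7r/2$, we have $\int_0^1\|\dot W\|^2\,dt=2\beta^4E_*$. By \eqref{eq:R}, $\|\dot R\|=O(\beta^3\sqrt m)$ and the speed is $(1+O(\beta))\|\dot W+\dot R\|$. So the energy of the path is $2\beta^4(E_*+o(m))$.
\end{proof}

\subsection{From a Path to a Packing}

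\begin{definition}
Let $G$ be any wald on the labels of $\gG$. A light edge $uv$ is \emph{strong} in $G$ if $\phi(G)_{uv}\ge\frac12\beta^{9/4}$. A triple $S$ is \emph{selected} if all edges of $A_S$ are strong. The packing $\cM(G)$ consists of the selected triples that meet no other selected triple.
\end{definition}

Clearly $\cM(G)$ can be computed in polynomial time. Put $\zeta=\delta/200$.

\begin{proposition}\label{prop:decode}
If $\beta$ is smaller than an absolute constant, then for every instance and every wald $G$,
\[d_\W(F,G)^2+d_\W(G,F')^2\le\beta^4(E_*+\zeta m)\quad\Longrightarrow\quad|\cM(G)|\ge(1-\delta)q.\]
\end{proposition}

Before the proof we record why the cliques have seven vertices. A \emph{star forest} is a vertex-disjoint union of stars.

\begin{lemma}\label{lem:seven}
A graph with seven vertices and $n$ edges contains a star forest with at least $2n/7$ edges, and with at least $(2n+1)/7$ edges if $0<n<21$.
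\end{lemma}

\begin{proof}
The star at a vertex of maximum degree suffices unless the graph is regular of degree $2$ or $4$. In the first case the graph is $C_7$ or $C_3\sqcup C_4$, and it contains three disjoint edges. In the second case its complement is one of these two graphs, so some two vertices have no common neighbour in the complement. Each of the other five vertices is adjacent to one of them, which gives a star forest with five edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decode}]
Run at constant speed along a geodesic from $F$ to $G$ during $[0,\frac12]$, and along one from $G$ to $F'$ during $[\frac12,1]$. Write $\rho(t)$ for the correlation matrices and $Y(t)$ for their logarithms. By Lemma~\ref{lem:log}(iii),
\begin{equation}\label{eq:energy}
\int_0^1\|\dot Y\|^2\,dt\le2\beta^4(E_*+\zeta m).
\end{equation}

\emph{Step 1: most labels lie on no cycle.} Call $u$ \emph{good} at time $t$ if row $u$ of $Y(t)-Y(0)$ has Euclidean norm at most $\beta^{7/4}$, and \emph{bad} otherwise. By \eqref{eq:energy}, $\|Y(t)-Y(0)\|^2=O(\beta^4m)$. So at each time only $O(\beta^{1/2}m)=o(m)$ labels are bad. For good $u\ne v$, \eqref{eq:ends} and Lemma~\ref{lem:log} give
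\begin{equation}\label{eq:good}
\rho_{uv}(t)=\beta H_{uv}+O(\beta^{7/4}),\qquad \rho_{uv}(t)\ge\tfrac12Y_{uv}(t).
\end{equation}
We claim the following at every time.
\begin{quote}
(C) A cycle of $\gG$ whose labels are good and whose edges are rigid or strong has three consecutive light edges.
\end{quote}
Suppose that a cycle $(v_i)$ violates (C). By \ref{G2} it has length at least four, no pair $v_{i-1}v_{i+1}$ is a rigid edge, and at least one of $v_{i-1}v_i$ and $v_{i+1}v_{i+2}$ is rigid. Hence for every $i$,
\[\rho_{v_{i-1}v_{i+1}}\rho_{v_iv_{i+2}}=O(\beta^{7/2})<\tfrac14\beta^{13/4}\le\rho_{v_{i-1}v_i}\rho_{v_{i+1}v_{i+2}}.\]
This contradicts Lemma~\ref{lem:cycle}.

\emph{Step 2: counting edges.} For an old edge $e$ let $t_e$ be the first time with $Y_e=\beta^{9/4}$, and for a new edge the last such time. By \eqref{eq:ends} these times exist and lie in $(0,1)$. An old edge is \emph{present} for $t<t_e$, and a new edge for $t>t_e$. By \eqref{eq:good}, a present edge with good endpoints is strong.

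Let $\alpha(t)$ and $\nu(t)$ be the numbers of absent old and new edges. Let $k(t)$ be the number of cliques with all edges present, and $p(t)$ the number with some but not all edges present. Both $\nu$ and $k$ are nonincreasing.

Fix $t$. Among the present edges of each $A_S$ choose a star forest as in Lemma~\ref{lem:seven}, with $r_S$ edges. Then
\[\alpha\ge\tfrac72\sum_S(6-r_S)+\tfrac12p.\]
Take these star forests, all rigid edges and all present new edges, and delete the $o(m)$ edges at bad labels. The light edges of this graph form a star forest, so by (C) the graph has no cycle. It therefore has at most $N-1$ edges, and \ref{G1} gives $\sum_S(6-r_S)\ge r-\nu-o(m)$. Hence
\begin{equation}\label{eq:X}
X:=\alpha+\tfrac72\nu-\tfrac72r\ \ge\ \tfrac12p-o(m).
\end{equation}
Moreover $X\ge\alpha-21(m-q)\ge21(q-k-p)$. Together with \eqref{eq:X} this yields
\begin{equation}\label{eq:k}
q-k\le3X+o(m).
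\end{equation}

\emph{Step 3: the energy bound.} By \eqref{eq:ends} and the Cauchy--Schwarz inequality, $\int\dot Y_e^2$ is at least $(1-o(1))\beta^4/t_e$ for an old edge and at least $(16-o(1))\beta^4/(1-t_e)$ for a new edge. Each edge occurs twice in $\|\dot Y\|^2$. So \eqref{eq:energy} implies
\begin{align*}
E_*+\zeta m+o(m)&\ge\sum_{e\text{ old}}\frac1{t_e}+\sum_{e\text{ new}}\frac{16}{1-t_e}\\
&=21m+16r+\int_0^1\Big(\frac{\alpha(t)}{t^2}+\frac{16\,\nu(t)}{(1-t)^2}\Big)dt.
\end{align*}
Let $w(t)=\min\{t^{-2},\frac{32}7(1-t)^{-2}\}$. The two expressions agree at $t=\tau$, so $1\le w\le\tau^{-2}$, and integration gives $21m+16r+\frac72r\int_0^1w=E_*$. Thus
\[J(t):=\frac{\alpha(t)}{t^2}+\frac{16\,\nu(t)}{(1-t)^2}-\frac72r\,w(t)\qquad\text{satisfies}\qquad\int_0^1J\le\zeta m+o(m).\]
By \eqref{eq:X} we have $J\ge wX\ge-o(m)$ everywhere. For $t\ge\frac25$ we have $w=t^{-2}$ and $16(1-t)^{-2}-\frac72t^{-2}\ge1$, so $J\ge X+\nu-o(m)$. Each of the intervals $[\frac25,\frac12]$ and $[\frac12,\frac35]$ therefore contains a time at which $X+\nu\le10\zeta m+o(m)$. Use the first time for $\nu$ and the second in \eqref{eq:k}. By monotonicity,
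\[\nu(\tfrac12)\le10\zeta m+o(m),\qquad k(\tfrac12)\ge q-30\zeta m-o(m).\]

\emph{Step 4: the packing.} At time $\frac12$ the path is at $G$, so at least $k(\frac12)-o(m)$ triples are selected. Suppose that two selected triples $S,S'$ share an element $i$. For each $j\in\{(i,+),(i,-)\}$, join $x_{S,j}$ to $x_{S',j}$ by two rigid edges, at most two new edges and two more rigid edges. One edge of $A_S$ and one of $A_{S'}$ complete these two paths to a cycle without three consecutive light edges. By (C), this cycle contains a bad label or an absent new edge.

Cycles belonging to different elements are disjoint. So at most $\nu(\frac12)+o(m)$ elements are shared, and each of them lies in at most three triples. As $m\le3q$,
\[|\cM(G)|\ge q-60\zeta m-o(m)\ge\big(1-\tfrac9{10}\delta-o(1)\big)q.\qedhere\]
\end{proof}

\subsection{Fully Resolved Trees}\label{scn:resolve}

For $0<\xi\le\beta$ we define fully resolved trees $F_\xi$ and $F'_\xi$. First choose one label in each component of $F'$, and join these labels in a path by edges of correlation $\xi$. Then, in both trees, move each label of degree at least two to the end of an additional pendant edge, and split all vertices of degree greater than three by additional edges. These pendant and splitting edges have correlation $1-\xi$. At $\xi=0$ we recover $F$ and $F'$.

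Each off-diagonal correlation belongs to a path of some length $k$ in a graph of degree at most $9$. It is a product of $k$ factors not exceeding $\beta$ and of $O(k)$ factors $1-\xi$. As in \eqref{eq:R}, we obtain $\|\rho-I\|_\op=O(\beta)$ and $\|\partial\rho/\partial\xi\|_\op=O(1)$. Therefore
\begin{equation}\label{eq:resolve}
d_\W(F,F_\xi)+d_\W(F',F'_\xi)=O(\xi\sqrt m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $c>1$ such that $(c^2-1)E_*\le\zeta m/2$ for all instances. Put $\xi=\beta^3$, $T=F_\xi$ and $T'=F'_\xi$. The edge correlations are $\beta$, $4\beta^2$, $\beta^3$ and $1-\beta^3$, and the bound in \eqref{eq:resolve} is $o(1)\beta^2\sqrt m$. Use Lemma~\ref{lem:yes}, and apply Proposition~\ref{prop:decode} to a midpoint of $F$ and $F'$. This gives
\[\frac{d_\W(T,T')^2}{2\beta^4}\ \begin{cases}\le E_*+o(m)&\text{for positive instances,}\\ \ge E_*+\zeta m-o(m)&\text{for negative instances.}\end{cases}\]
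Fix $\beta$ small enough, independently of the instance. Then a solution of task (i) distinguishes the two cases.

Now let $G$ solve task (ii). For a positive instance,
\[d_\W(T,G)^2+d_\W(G,T')^2\le\beta^4(cE_*+o(m)).\]
By \eqref{eq:resolve} and the choice of $c$, Proposition~\ref{prop:decode} applies to $G$, so $|\cM(G)|\ge(1-\delta)q$. For a negative instance no packing is that large. Theorem~\ref{thm:petrank} completes the proof.
\end{proof}

\subsection{Substitution Models}

Let $Q$ be an irreducible reversible rate matrix on a finite alphabet $\Omega$, $|\Omega|\ge2$, with stationary distribution $\pi$. Running the stationary process independently on each component of a wald $G$ gives a distribution $p_G$ on $\Omega^L$. Write $p_\infty=\pi^{\otimes L}$.

Choose an orthonormal eigenbasis $1,\varphi_1,\varphi_2,\dots$ of $Q$ in $L^2(\pi)$, with $Q\varphi_i=-\kappa_i\varphi_i$. Choose the unit of edge length so that $1=\kappa_1=\dots=\kappa_\mu<\kappa_{\mu+1}\le\cdots$. An edge of correlation $s$ then has transition probabilities
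\begin{equation}\label{eq:transition}
\pi(\omega')\Big(1+\sum_is^{\kappa_i}\varphi_i(\omega)\varphi_i(\omega')\Big).
\end{equation}
The functions $\Phi_{uv}=\mu^{-1/2}\sum_{i\le\mu}\varphi_i(\omega_u)\varphi_i(\omega_v)$, $u<v$, are orthonormal under $p_\infty$. Under $p_G$ they have expectations $\sqrt\mu\,\rho_{uv}$. In particular $G\mapsto2\sqrt{p_G}$ is an injection of $\W$ into Euclidean space. The induced length metric $d_Q$ is the Fisher information distance: at positive distributions, the squared speed of a path is $\sum\dot p^2/p$.

\begin{theorem}\label{thm:models}
For every such $Q$, tasks \textnormal{(i)} and \textnormal{(ii)} of Theorem~\ref{thm:hard}, with $d_Q$ in place of $d_\W$ and the same $c$, are NP-hard for fully resolved trees with rational edge correlations.
\end{theorem}

\begin{proof}
Let $\kappa$ be the minimum of $\frac12$ and the numbers $\kappa_i-1$, $i>\mu$. Take $\beta=N^{-K}$, where $K$ is a fixed multiple of $4$ with $K\kappa\ge3$. Let $\xi=\beta^6$, $T=F_\xi$ and $T'=F'_\xi$. We may assume that $N$ is large. Constants now depend on $Q$, and $o(1)$ refers to $N\to\infty$. For $d^*=\sqrt{2/\mu}\,d_Q$ we prove:
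\begin{enumerate}[label=(\alph*)]
\item $d^*(F,F')^2\le2\beta^4(E_*+o(m))$ for positive instances;
\item $d^*(F,T)+d^*(F',T')=o(1)\beta^2\sqrt m$;
\item $d_\W\le(1+o(1))d^*$ on the $d_Q$-ball of radius $\beta$ about $F$.
\end{enumerate}
Since $\beta^2\sqrt m=o(1)\beta$, the ball in (c) contains every point at $d^*$-distance $O(\beta^2\sqrt m)$ from $F$. So (c) transfers to $d^*$ the lower bound for negative instances. It also transfers Proposition~\ref{prop:decode}, with $\zeta-o(1)$ in place of $\zeta$. With (a) and (b) replacing Lemma~\ref{lem:yes} and \eqref{eq:resolve}, the proof of Theorem~\ref{thm:hard} then applies.

(a) By the Markov property, $p_{F(a,b)}/p_\infty$ is a product with one factor for each rigid edge, new edge and star. Let $w$ be the entry of $W$ belonging to such a piece. Its factor is $1+\sqrt\mu\,w\sum\Phi_{uv}$, summed over the pairs of labels in the piece, plus a fixed finite linear combination of powers of $w$ with exponents at least $1+\kappa$. For an edge this is \eqref{eq:transition}. For a star, multiply seven copies of \eqref{eq:transition} with $s=\sqrt w$ and average over the centre. Terms with one nonconstant factor vanish, those with two reproduce the terms for an edge, and the others have exponent at least $3/2$.

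Along the path of Lemma~\ref{lem:yes} we therefore have, uniformly on $\Omega^L$,
\[\frac p{p_\infty}=1+O(N\beta),\qquad\frac{\dot p}{p_\infty}=\sqrt\mu\sum_{u<v}\dot W_{uv}\Phi_{uv}+O(N^2\beta^{2+\kappa}).\]
Its squared speed is $\frac\mu2\|\dot W\|^2+\beta^4o(m)$, which proves (a).

(b) Move the $O(N)$ additional edges one at a time from correlation $1$ or $0$ to their final values. While one edge varies, $p$ is the image of the joint distribution at its two ends under a fixed Markov kernel. Such kernels do not increase the Hellinger distance, so it suffices to bound the length of the curve of these joint distributions. For a short edge their entries are nonnegative and analytic in $\ell$, hence monotone near $\ell=0$. Their square roots thus have variation $O(\sqrt\xi)$. For a long edge the variation is $O(\xi)$ by \eqref{eq:transition}. The total length is $O(N\beta^3)$.

(c) An almost shortest path between two points of the ball stays within $d_Q$-distance $4\beta$ of $F$. Along it, $\sum|p-p_\infty|=O(N\beta)$. Hence $\|\rho-I\|_\op=O(N^2\beta)$, and the Gram matrix of the $\Phi_{uv}$ under $p$ is within $O(N^3\beta)=o(1)$ of the identity in operator norm. Parametrize $\psi=2\sqrt p$ by arc length, so that $\dot p=\sqrt p\,\dot\psi$. For every unit vector $(c_{uv})_{u<v}$, the Cauchy--Schwarz inequality gives
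\[\sqrt\mu\sum_{u<v}c_{uv}\dot\rho_{uv}=\sum_{\Omega^L}\Big(\sum_{u<v}c_{uv}\Phi_{uv}\Big)\sqrt p\,\dot\psi\le1+o(1).\]
So $\|\dot\rho\|$, and with it the speed in $\spd$, is at most $(1+o(1))\sqrt{2/\mu}$.
\end{proof}

\section{Approximating Geodesics by Folding}\label{scn:fold}

From now on $F$ and $F'$ are arbitrary, and constants in $O(\cdot)$ are absolute unless stated otherwise.

\subsection{Folded Spanning Trees}

For ordered pairs of labels $e=(a,b)$ and $f=(u,v)$ in a tree, the \emph{overlap}
\[\ov ef=\tfrac12(d_{av}+d_{bu}-d_{au}-d_{bv})\]
is the length of $[a,b]\cap[u,v]$, with positive sign if the directions agree and negative sign otherwise. It is additive when $f$ runs along a walk of labels.

\begin{definition}
Let $M$ be a spanning tree of the complete graph on $L$, and let $M[u,v]$ be its path from $u$ to $v$. Assign lengths $h_e>0$ to its edges and numbers $g_{ef}=g_{fe}\ge0$ to pairs of adjacent edges, such that
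\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $g_{ef}\ge\min\{g_{ek},g_{kf}\}$ for distinct edges $e,f,k$ at a common vertex;
\item\label{F2} $2g_{ef}\le\min\{h_e,h_f\}$.
\end{enumerate}
The \emph{folded tree} $T(h,g)$ is obtained by gluing any two adjacent edges $e,f$ along their segments of length $g_{ef}$ that start at the common vertex.
\end{definition}

The half-edges at each label are glued to a rooted tree, and these trees are joined at the midpoints in the pattern of $M$. So $T(h,g)$ is a tree. If $M[u,v]=(e_1,\dots,e_n)$, then
\begin{equation}\label{eq:chart}
d_{uv}=\sum_{i=1}^nh_{e_i}-2\sum_{i=1}^{n-1}g_{e_ie_{i+1}}.
\end{equation}
By \ref{F2}, this does not decrease when the path is extended. In particular $d_{uv}\ge h_e$ for $e\in M[u,v]$, and the labels are distinct points. For $e,f\in M$, the number $|\ov ef|$ is $h_e$ if $e=f$, is $g_{ef}$ if the edges are adjacent, and is zero otherwise.

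The following is a metric form of the observation underlying Chow--Liu grouping \citep{Choi}.

\begin{lemma}\label{lem:mst}
Let $F$ be a tree and $M$ the minimum spanning tree for the weights $d_{uv}$, with ties broken by $2^u+2^v$. Put $h_e=\ov ee$ and $g_{ef}=|\ov ef|$. Then $F=T(h,g)$.
\end{lemma}

\begin{proof}
Assume first that the $d_{uv}$ are distinct. Condition \ref{F1} holds for any three segments starting at one point of a tree. For $e=ab$ and $f=ac$ in $M$, minimality gives $d_{bc}>\max\{h_e,h_f\}$. Hence $2g_{ef}=h_e+h_f-d_{bc}<\min\{h_e,h_f\}$. The natural map $T(h,g)\to F$ is isometric on the glued half-edges at each label. Since \ref{F2} is strict, it is also isometric near each midpoint. A locally injective map between trees is injective, which proves the claim.

In general, add $s(2^u+2^v)$ to $d_{uv}$ for $u\ne v$. For small $s>0$ this is a tree metric with distinct values and minimum spanning tree $M$. Let $s\to0$ in \ref{F1}, \ref{F2} and \eqref{eq:chart}.
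\end{proof}

\subsection{The Folding Path}

\begin{definition}[Folding Algorithm]\label{def:algorithm}\leavevmode
\begin{description}
\item[Input] Two trees $F,F'$.
\item[Coordinates] Write $F=T(h,g)$ as in Lemma~\ref{lem:mst}. On the same $M$, let $h'$ and $g'$ be the lengths and absolute overlaps in $F'$. Put
\[g^\circ_{ef}=\min\{g_{ef},\,g'_{ef},\,h'_e/2,\,h'_f/2\}.\]
\item[Unfold] Fold $T(h,g^\circ)$ onto $F$ as described below, and traverse this path backwards.
\item[Rescale] Pass from $T(h,g^\circ)$ to $T(h',g^\circ)$, moving one $h_e$ at a time to $h'_e$.
\item[Fold] Fold $T(h',g^\circ)$ onto $F'$.
\end{description}
\end{definition}

Condition \ref{F1} holds for $g$, for $g'$ and for $\frac12\min\{h'_e,h'_f\}$, and it is preserved by minima. Condition \ref{F2} holds for $g^\circ$ throughout the rescaling. So the middle stage is well defined.

We describe the folding onto $F'$; that onto $F$ is the same. Since $g^\circ\le g'$, there is a map $T(h',g^\circ)\to F'$ that fixes the labels and is isometric on the segment of each $e\in M$. Subdivide $F'$ at the images of all vertices, which gives fewer than $4N$ edges. Subdivide the domain at all preimages of vertices, which gives at most $4N(N-1)$ edges. Now edges map isometrically onto edges. As long as the map is not injective, two edges with a common endpoint have the same image. Glue them gradually, starting from that endpoint. The result is a tree with one edge fewer that still maps to $F'$. This process ends at $F'$, and the labels stay distinct throughout.

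The whole path is found from the edge lengths by polynomially many additions, subtractions, halvings and comparisons.

\begin{lemma}\label{lem:path}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item During folding, every $d_{uv}$ is nonincreasing. For $e,f\in M$, the overlap $\ov ef$ is monotone and $\ov ee$ is constant.
\item The path has length at most $16\sqrt2\,N^2\max_Gd_\spd(F,G)$, where $G$ ranges over the path.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map from an earlier tree to a later one is $1$-Lipschitz and is isometric on the segments of $e$ and $f$. It sends their intersection into their intersection and preserves relative directions.

(ii) Gluing two edges along a length $s$ multiplies by $\exp(2s)$ the block of $\rho$ between the labels behind one edge and the labels behind the other. All remaining entries are unchanged. This block has rank at most one, since all its paths pass through one point. Changing one $h_e$ likewise rescales a block of rank one. So the path consists of at most $8N^2$ straight segments of matrices, each with a direction of rank at most two.

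After a congruence, such a segment is $I+t\,\mathrm{diag}(\mu_1,\mu_2,0,\dots,0)$, $0\le t\le1$. Its length is at most $|\log(1+\mu_1)|+|\log(1+\mu_2)|$, and this is at most $\sqrt2$ times the $d_\spd$-distance between its ends.
\end{proof}

\subsection{Distortion of Wald Space}

\begin{theorem}\label{thm:fold}
There is an absolute constant $C$ such that the path of Definition~\ref{def:algorithm} has length at most $CN^7d_\spd(F,F')$. Consequently, for all w\"alder $F,F'$,
\[d_\spd(F,F')\le d_\W(F,F')\le CN^7d_\spd(F,F').\]
\end{theorem}

\begin{proof}
The second assertion follows from the first, because trees are dense and both metrics are continuous. Put $\eps=d_\spd(F,F')$ and let $G$ lie on the path. By Lemma~\ref{lem:path}(ii) it suffices to prove that $d_\spd(F,G)=O(N^5\eps)$. Plain symbols refer to $F$, primed ones to $F'$, and a superscript $G$ refers to $G$.

\emph{Step 1: a well conditioned basis.} Let $\sigma_{uv}=1-\rho_{uv}$. As quadratic forms, $\exp(-\eps)\rho\preceq\rho'\preceq\exp(\eps)\rho$. Testing with $\one_{\{u\}}-\one_{\{v\}}$ gives
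\begin{equation}\label{eq:sigma}
\exp(-\eps)\sigma_{uv}\le\sigma'_{uv}\le\exp(\eps)\sigma_{uv}.
\end{equation}
For $e\in M$, the length of $e$ in $G$ lies between $h_e$ and $h'_e$, so $\sigma^G_e\le\exp(\eps)\sigma_e$. Moreover $\sigma^G_{uv}\ge\exp(-\eps)\sigma_e$ whenever $e\in M[u,v]$. During rescaling this follows from \eqref{eq:chart}. During the other two stages it follows from Lemma~\ref{lem:path}(i), \eqref{eq:sigma} and $\sigma_{uv}\ge\sigma_e$.

Orient $M$ away from the label $1$. Let $\Gamma(G)$ be the matrix of the form $\rho^G$ in the basis
\[\one_{\{1\}},\qquad(\one_{\{b\}}-\one_{\{a\}})/\sqrt{\sigma_e}\quad\text{for }e=(a,b)\in M.\]
The dual basis consists of $\one_L$ and the vectors $\sqrt{\sigma_e}\,\one_{S_e}$, where $S_e$ is the side of $e$ in $M$ that does not contain $1$. The bounds above and Lemma~\ref{lem:cut} yield
\begin{equation}\label{eq:trace}
\tr\Gamma(G)\le2N\exp(\eps),\qquad\tr\Gamma(G)^{-1}\le8N^2\exp(\eps).
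\end{equation}
This holds for $G=F$ too, so $d_\spd(F,G)\le\sqrt N\,(2\eps+\log(16N^3))$. That is sufficient if $\eps\ge c_0N^{-4}$, for any fixed $c_0>0$. From now on let $\eps\le c_0N^{-4}$ with $c_0$ small. The constants below do not depend on $c_0$.

\emph{Step 2: overlaps at the two ends.} Call $e\in M$ \emph{short} if $h_e\le1$, and \emph{long} otherwise. A short edge has length $O(\sigma_e)$ all along the path, and a long edge has $\sigma_e>\frac12$.

Let each of $e,f$ be an edge of $M$ or a single label. Consider arrays $Z$ with rows indexed by the labels of $e$ and columns by those of $f$. Write $\partial_1,\partial_2$ for the differences in the two indices and $|\cdot|$ for the largest absolute entry. Put
\[\|Z\|_{e,f}=\max\Big\{|Z|,\ \frac{|\partial_1Z|}{\sqrt{\sigma_e}},\ \frac{|\partial_2Z|}{\sqrt{\sigma_f}},\ \frac{|\partial_1\partial_2Z|}{\sqrt{\sigma_e\sigma_f}}\Big\},\]
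omitting differences along single labels. Operations on arrays are entrywise. The product rule for differences and the inequality $\min\{\sigma_e,\sigma_f\}\le\sqrt{\sigma_e\sigma_f}$ give
\begin{gather}
\|ZZ'\|_{e,f}\le4\|Z\|_{e,f}\|Z'\|_{e,f},\label{eq:product}\\
|Z|\le K,\ \ |\partial_1Z|\le K\sigma_e,\ \ |\partial_2Z|\le K\sigma_f\quad\Longrightarrow\quad\|Z\|_{e,f}\le2K.\label{eq:lip}
\end{gather}
The matrix $\Delta=\rho'-\rho$ satisfies $\|\rho^{-1/2}\Delta\rho^{-1/2}\|_\op\le2\eps$. Hence $|\Delta_{uv}|\le2\eps$ and $\|\Delta\|_{e,f}\le4\eps$. We claim that
\begin{equation}\label{eq:overlap}
\rho_f\,\big|\ov ef'-\ov ef\big|=O(\eps\sqrt{\sigma_e\sigma_f})\qquad\text{for short $e$ and all }f\in M.
\end{equation}
Both overlaps are $O(\sigma_e)$, so this is clear if $\rho_f\le100\eps$. It is also clear if both vanish. Otherwise the two segments meet in $F$ or in $F'$, and in that tree all four correlations of the array are at least $\rho_f/3$. So the entries of $\rho+t\Delta$ on the array are at least $\rho_f/4$ for $0\le t\le1$. Across a short edge $k$ they change by a factor $1+O(\sigma_k)$. Thus \eqref{eq:lip} gives $\|1/(\rho+t\Delta)\|_{e,f}=O(1/\rho_f)$, the condition on $\partial_2$ being automatic if $f$ is long. Now \eqref{eq:overlap} follows from \eqref{eq:product} and
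\[\ov ef'-\ov ef=\frac12\int_0^1\partial_1\partial_2\,\frac{\Delta}{\rho+t\Delta}\,dt.\]

\emph{Step 3: correlations and overlaps along the path.} We show that
\begin{align}
|\rho^G_{uv}-\rho_{uv}|&=O(N\eps)&&\text{for all }u,v,\label{eq:a}\\
\rho_f\,\big|\ov ef^G-\ov ef\big|&=O(\eps\sqrt{\sigma_e\sigma_f})&&\text{for short $e$ and all }f\in M.\label{eq:b}
\end{align}
Both hold at $F$ and at $F'$. By the monotonicity in Lemma~\ref{lem:path}(i), it suffices to consider the rescaling stage.

Let $e=ab$ and $f=ac$ be consecutive edges of $M[u,v]$. By \eqref{eq:chart}, each of $\rho_{bc},\rho_e,\rho_f$ is at least $\rho_{uv}$. Also
\[\exp(2g'_{ef}-2g_{ef})=\frac{\rho'_{bc}}{\rho_{bc}}\,\frac{\rho_e}{\rho'_e}\,\frac{\rho_f}{\rho'_f},\qquad\exp(h'_e-2g_{ef})\ge\frac{\rho_e}{\rho'_e},\]
and likewise for $h'_f$. Each ratio is at least $1-2\eps/\rho_{uv}$, so $\exp(2g^\circ_{ef}-2g_{ef})\ge1-6\eps/\rho_{uv}$. By \eqref{eq:chart}, replacing $g$ by $g^\circ$ therefore lowers $\rho_{uv}$ by at most $6N\eps$. While $h_e$ is rescaled, each correlation is constant or is a multiple of $\exp(-h_e)$ with coefficient at most one. So it moves by at most $2\eps$. This proves \eqref{eq:a}.

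In \eqref{eq:b}, both overlaps vanish for disjoint edges, and the case $e=f$ follows from \eqref{eq:overlap}. For adjacent edges the difference is $g_{ef}-g^\circ_{ef}$. By \ref{F2} it is at most
\[\max\big\{|g_{ef}-g'_{ef}|,\ \tfrac12\,|\min\{h_e,h_f\}-\min\{h'_e,h'_f\}|\big\}.\]
The first term is bounded by \eqref{eq:overlap}. The second is $O(\eps\min\{\sigma_e,\sigma_f\})$ by \eqref{eq:sigma}, since $e$ is short.

\emph{Step 4: return to $d_\spd$.} Let each of $e,f$ be a short edge or a single label. We claim that
\begin{equation}\label{eq:final}
\|\rho^G-\rho\|_{e,f}=O(N\eps).
\end{equation}
Let $\lambda$ be the largest entry of $\rho$ on this array, so that all its entries are at least $\exp(-2)\lambda$. Let $C_1$ be a large constant. If $\lambda\le C_1N\eps$, then \eqref{eq:a} and \eqref{eq:lip} bound the norms of $\rho$ and $\rho^G$ separately by $O(N\eps)$.

Otherwise put $D=d^G-d$. By \eqref{eq:a} we have $|D|=O(N\eps/\lambda)\le1$ on the array, so \eqref{eq:lip} gives $\|\exp(-d-tD)\|_{e,f}=O(\lambda)$ for $0\le t\le1$. By \eqref{eq:b}, $|\partial_1\partial_2D|=O(\eps\sqrt{\sigma_e\sigma_f})$. If $e=(a,b)$ and $u$ is a label of $f$, then in every tree
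\[d_{bu}-d_{au}=\ov ee-2\sum_{k\in M[a,u]}\ov ek,\]
with the edges $k$ oriented from $a$ to $u$. Each of them has $\rho_k\ge\rho_{au}\ge\exp(-2)\lambda$. So \eqref{eq:b} gives $|\partial_1D|=O(N\eps\sqrt{\sigma_e}/\lambda)$, and the same argument applies to $\partial_2D$. Thus $\|D\|_{e,f}=O(N\eps/\lambda)$. Now \eqref{eq:final} follows from \eqref{eq:product} and
\[\rho^G-\rho=-\int_0^1D\exp(-d-tD)\,dt.\]

The basis vector of a long edge is a combination of two unit vectors with bounded coefficients. So by \eqref{eq:final} every entry of $\Gamma(G)-\Gamma(F)$ is $O(N\eps)$. With \eqref{eq:trace} we obtain
\[\big\|\Gamma(F)^{-1/2}\,\Gamma(G)\,\Gamma(F)^{-1/2}-I\big\|=O(N^4\eps).\]
For small $c_0$ this is at most $\frac12$, and taking the logarithm gives $d_\spd(F,G)=O(N^4\eps)$.
\end{proof}

The dependence on $N$ cannot be reduced to a constant or a logarithm.

\begin{proposition}\label{prop:lower}
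For $N\ge3$, the supremum of $d_\W/d_\spd$ over pairs of distinct trees is at least $\frac13\sqrt{N-2}$.
\end{proposition}

\begin{proof}
Fix $k=N-2$ and let $s\to0$; constants may depend on $k$. Name the labels $a,c,b_1,\dots,b_k$, and write $g(u,v)=\ov{(a,u)}{(a,v)}$ and $\gamma_i=3^is$. Let $F$ and $F'$ be folded stars with centre $a$ and
\[\rho_{ac}=s^2,\qquad\rho_{ab_i}=3^{-i}s,\qquad g(b_i,b_j)=\gamma_{\min\{i,j\}}\quad(i\ne j).\]
Let $z_i:=g(c,b_i)$ equal $0$ in $F$ and $\gamma_i$ in $F'$. Only the entries $\rho_{cb_i}$ differ, each by $(2+o(1))s^4$. As $\rho\to I$, we get $d_\spd(F,F')=(2\sqrt{2k}+o(1))s^4$.

By Theorem~\ref{thm:fold}, all entries move by $O(s^4)$ along a geodesic. So the geodesic consists of trees, and along it
\[g(b_i,b_{i+1})=\gamma_i+O(s^2),\qquad\rho_{cb_i}=3^{-i}s^3\exp\big(2z_i+O(s^2)\big).\]
Let $t_i<t'_i$ be the first times at which $z_i$ equals $\gamma_i/3$ and $2\gamma_i/3$. At time $t_{i+1}$ we have $z_i\ge\min\{z_{i+1},g(b_i,b_{i+1})\}\ge\gamma_i-O(s^2)$. Hence $t'_i<t_{i+1}$, and the intervals $[t_i,t'_i]$ are disjoint. On the $i$-th one, $\rho_{cb_i}$ changes by $(\frac23+o(1))s^4$. Therefore $d_\W(F,F')\ge(\frac23\sqrt2\,k+o(1))s^4$.
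\end{proof}

Theorem~\ref{thm:fold} turns ambient error bounds into intrinsic ones. For example, w\"alder can be estimated in $d_\W$ at the parametric rate, uniformly over all topologies and edge lengths.

\begin{corollary}
Let $S_n$ be the sample second moment matrix of $n\ge N$ independent centred Gaussian vectors with covariance $\phi(F)$. Let $\hat F_n$ be a measurable choice of a wald nearest to $S_n$ in $d_\spd$. There is an absolute constant $C'$ such that for all $t>0$,
\[\limsup_{n\to\infty}\ \sup_{F\in\W}\ \mathbb P\big(d_\W(\hat F_n,F)\ge C'N^8t/\sqrt n\,\big)\le t^{-2}.\]
\end{corollary}

\begin{proof}
We have $d_\W(\hat F_n,F)\le2CN^7d_\spd(S_n,\phi(F))$. By invariance under congruence, the law of $d_\spd(S_n,\phi(F))$ does not depend on $F$. For $\phi(F)=I$, the central limit theorem shows that $\sqrt n\,d_\spd(S_n,I)$ converges in law to a variable with second moment $N(N+1)$. Apply Markov's inequality to the square of the limit.
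\end{proof}

\section{Discussion}\label{scn:discussion}

Information geometry was proposed for phylogenetic trees in order to obtain distances that reflect sequence evolution and can still be computed. Theorems~\ref{thm:hard} and~\ref{thm:models} show that these aims conflict in the worst case, for the Gaussian model and for every irreducible reversible model on a finite alphabet. In BHV space the distance and the mean of two trees are computable in polynomial time \citep{OP}. In wald space, unless $\mathrm P=\mathrm{NP}$, no polynomial time method approximates either with arbitrarily small relative error on all inputs. This includes any refinement of projection and path straightening.

Theorem~\ref{thm:fold} supplies a starting path with a guarantee, which any subsequent shortening preserves. It also shows that the ambient distance, an eigenvalue computation, differs from the intrinsic one by a factor depending only on the number of taxa.

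A wide gap remains between the two results. The constant $c$ that our proof gives is close to $1$, and we have not tried to optimize the exponent $7$. The hard trees have both long and short edges, and for finite alphabets their lengths depend on $N$. We leave the following problems open.
\begin{enumerate}
\item Can $d_\W$ be approximated in polynomial time within a constant or polylogarithmic factor? By Proposition~\ref{prop:lower}, $d_\spd$ does not achieve this.
\item Is the distortion of $\W$ in $\spd$ of order $\sqrt N$?
\item Is computing $d_\W$ NP-hard for two trees of the same topology?
\item For finite alphabets, does hardness persist with edge lengths from a fixed finite set, and is there an analogue of Theorem~\ref{thm:fold}?
\end{enumerate}

\end{document}
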